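# Sort and repeat: a short proof of the optimal error exponent under memoryless quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** İnan, Kayaalp, Sayed and Telatar determined the best type-II error exponent when samples are quantized one at a time under an average entropy constraint. It is the concave envelope of a one-sample optimization problem. We prove their theorem in three short steps, assuming only $P\ll Q$. The proof does not use Carathéodory's theorem, the Donsker–Varadhan formula or the data-processing inequality for divergence. A separate section adds a strong converse.

## 1. The theorem

Let $P\ll Q$ be probability measures. Observations $X_1,X_2,\dots$ are i.i.d. with law $P$ (the null hypothesis) or $Q$ (the alternative). We also write $P$ and $Q$ for the laws of the whole sequence. Logarithms are natural, and $E$ without a subscript means $E_P$. Put
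$$L_i=\log\frac{dP}{dQ}(X_i),\qquad L=L_1 .$$

A *quantizer* is a Borel function $f:[-\infty,\infty)\to\mathbb R$ with finitely many values. Let $h(f)$ be the entropy of $f(L)$ under $P$, and let
$$J(f)=Ef(L)-\log Ee^{f(L)-L}.$$
For $R\ge0$, call a list $f_1,\dots,f_t$ *$R$-feasible* if $\sum_i h(f_i)\le tR$. Define
$$\theta_t(R)=\sup\Big\{\frac1t\sum_{i=1}^tJ(f_i):\ f_1,\dots,f_t\text{ is $R$-feasible}\Big\}.$$
Constant quantizers have $h=0$ and $J\ge0$, so $\theta_t(R)\in[0,\infty]$. The *concave envelope* $\breve\theta_1$ is the least concave function $[0,\infty)\to[0,\infty]$ that is at least $\theta_1$ everywhere.

A *scheme of rate $R$* consists of thresholds $\eta_t$ and one infinite sequence of quantizers, every initial segment of which is $R$-feasible. The sensor sends the scores $S_i=f_i(L_i)$. At time $t$ the receiver accepts the null hypothesis on the event
$$A_t=\{S_1+\dots+S_t\ge t\eta_t\}.$$
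The error probabilities are $\alpha_t=1-P(A_t)$ and $\beta_t=Q(A_t)$. Let $\theta^*(R)$ be the supremum of $\liminf_t\frac1t\log(1/\beta_t)$ over schemes of rate $R$ with $\alpha_t\to0$.

**Theorem 1** (İnan, Kayaalp, Sayed and Telatar [1, Theorem 1, parts (i) and (ii)]). *For every $R\ge0$,*
$$\theta^*(R)=\lim_{t\to\infty}\theta_t(R)=\breve\theta_1(R).$$

**The point $-\infty$.** In [1], quantizers are defined on $\mathbb R$. Under $Q$, however, $L$ may equal $-\infty$, and some score must then be sent. This is why we include $-\infty$ in the domain. Since $P(L=-\infty)=0$, the value $f(-\infty)$ affects neither $h(f)$ nor $J(f)$, so our $\theta_t$ is exactly that of [1]. By the definition of $L$, every Borel $\varphi\ge0$ satisfies
$$E_Q\varphi(L)=E\big[\varphi(L)e^{-L}\big]+\varphi(-\infty)\,Q(L=-\infty).\tag{1}$$
If also $Q\ll P$, the last term vanishes.

## 2. Previous work and what is new

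Without quantization, the optimal exponent is $D(P\|Q)$, by Stein's lemma [2, §11.8]. Tsitsiklis [3] treated quantizers with a fixed finite alphabet. Tay, Tsitsiklis and Win [4] treated censoring sensors under a resource constraint. The only proof of Theorem 1 that I know is the authors' own [1, Appendix A].

That proof starts from the envelope. It uses Carathéodory's theorem to approximate a point of the envelope by a mixture of two quantizers, and deduces that $\theta_t\to\breve\theta_1$. It then converts $\theta_t$ into an optimization of divergences, solves the testing problem in that form, and converts back.

**The new proof runs in the opposite order.** Any feasible list, once sorted by entropy and repeated forever, is a valid scheme. Together with a direct converse, this gives
$$\sup_n\theta_n\le\theta^*\le\liminf_t\theta_t .$$
The limit therefore exists with no further argument, and it is concave because lists can be concatenated. We never need to represent a point of the envelope, or to identify $\theta_t$ with an optimization of divergences.

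| Task | Proof in [1] | Proof here |
|---|---|---|
| Achievability | Two-quantizer schedule, Markov, Chebyshev, relabelling, Donsker–Varadhan | Sort and repeat, Markov, Chebyshev |
| Converse | Additivity of divergence, data processing, a binary-divergence estimate, Donsker–Varadhan | Relabelling and $x\le e^x$ |
| Existence of $\lim\theta_t$ | Carathéodory and approximation by near-optimal quantizers | Immediate from the two rows above |
| The limit is the envelope | The same approximation, and averaging | Concatenation and averaging |

The shorter route also settles two points that need repair in [1].

- The schedule in [1] uses a quantizer $f$ for $i\le\lceil\lambda t\rceil$ and another one afterwards. It depends on the horizon $t$, and if $h(f)>R$ it violates the rate constraint at time 1. Our schedule is a single sequence that is feasible at all times.
- The proof in [1] equates $E_Qe^{f(L)}$ with $Ee^{f(L)-L}$. By (1), this requires $Q\ll P$. We use only the stated hypothesis $P\ll Q$, and we allow $D(P\|Q)=\infty$.

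The individual devices are not new. The Markov–Chebyshev estimates, the normalization of scores and their relabelling by log-likelihood ratios all appear in [1]. Concatenation is standard time sharing. Step 2 proves the classical weak converse, with a slightly worse constant, by the method usually used for Gibbs' inequality.

## 3. Proof of Theorem 1

The only information-theoretic fact we use is that applying a function to a discrete random variable cannot increase its entropy.

### Step 1. Sort and repeat: $\theta_n(R)\le\theta^*(R)$ for every $n$

Let $\theta<\theta_n(R)$, and choose an $R$-feasible list with $\frac1n\sum_iJ(f_i)>\theta$. By (1), if we make each $f_i(-\infty)$ sufficiently negative, then
$$\mu:=\frac1n\sum_{i=1}^n\Big(Ef_i(L)-\log E_Qe^{f_i(L)}\Big)>\theta .$$
Adding a constant to $f_i$ changes neither $\mu$ nor $h(f_i)$, so we may assume $E_Qe^{f_i(L)}=1$ for all $i$.

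Sort the list so that $h(f_1)\le\dots\le h(f_n)$, and repeat it periodically. An initial segment of a sorted list has average at most that of the whole list. Hence every initial segment of the periodic sequence is $R$-feasible.

Use the constant threshold $\eta_t=\theta$. By Markov's inequality and independence,
$$\beta_t\le e^{-t\theta}E_Qe^{S_1+\dots+S_t}=e^{-t\theta}.$$
Under $P$ the scores are independent and uniformly bounded, and the mean of their average tends to $\mu>\theta$. So $\alpha_t\to0$ by Chebyshev's inequality, and $\theta^*(R)\ge\theta$.

### Step 2. Relabel: $\theta^*(R)\le\liminf_t\theta_t(R)$

Fix an $R$-feasible list $f_1,\dots,f_t$ and an event $A$ determined by $S_1,\dots,S_t$, with $P(A)>0$. Then $\beta:=Q(A)>0$, since $P\ll Q$.

Let $p_i$ and $q_i$ be the mass functions of $S_i$ under $P$ and $Q$. Obtain a quantizer $g_i$ from $f_i$ by replacing each value $s$ with $\log\big(p_i(s)/q_i(s)\big)$, or with $0$ if $p_i(s)=0$. Since $g_i$ is a function of $f_i$, the list $g_1,\dots,g_t$ is $R$-feasible.

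By (1), $E[e^{-L_i}\mathbf 1_{\{S_i=s\}}]\le q_i(s)$. Hence $Ee^{g_i(L)-L}\le\sum_sp_i(s)=1$, which says that $Eg_i(L)\le J(g_i)$. Thus $G:=\sum_{i=1}^t g_i(L_i)$ satisfies
$$EG\le t\,\theta_t(R).\tag{2}$$

Under $P$ we have $e^{-G}=\prod_i q_i(S_i)/p_i(S_i)$ almost surely. Summing over score sequences gives $Ee^{-G}\le1$ and $E[e^{-G}\mathbf 1_A]\le\beta$. The inequality $x\le e^x$ gives
$$\mathbf 1_A\log\frac1\beta-G\ \le\ e^{-G}\Big(1+\frac{\mathbf 1_A}{\beta}\Big).$$
Taking expectations and using (2), we obtain
$$P(A)\log\frac1\beta\le t\,\theta_t(R)+2 .$$
For a scheme with $\alpha_t\to0$, take $A=A_t$, divide by $t$ and let $t\to\infty$. This proves the claim.

### Step 3. Concatenate: $\theta^*=\breve\theta_1$

Steps 1 and 2 give $\sup_n\theta_n\le\theta^*\le\liminf_t\theta_t$. Hence $\theta_t\to\theta^*$ pointwise, and $\theta^*\ge\theta_1$.

*The function $\theta^*$ is concave.* Let $R=\lambda a+(1-\lambda)b$ with $a\ge b\ge0$ and $0<\lambda<1$. For large $t$, put $k=\lfloor\lambda t\rfloor$, so that $ka+(t-k)b\le tR$. An $a$-feasible list of length $k$ followed by a $b$-feasible list of length $t-k$ is then $R$-feasible. Therefore
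$$t\,\theta_t(R)\ge k\,\theta_k(a)+(t-k)\,\theta_{t-k}(b).$$
Dividing by $t$ and letting $t\to\infty$ gives $\theta^*(R)\ge\lambda\theta^*(a)+(1-\lambda)\theta^*(b)$.

*It lies below every concave $c\ge\theta_1$.* Given an $R$-feasible list, choose numbers $r_i\ge h(f_i)$ with average $R$. Then $J(f_i)\le\theta_1(r_i)\le c(r_i)$, so $\frac1t\sum_iJ(f_i)\le c(R)$ by concavity. Thus $\theta_t\le c$ for all $t$, and so $\theta^*\le c$.

Hence $\theta^*=\breve\theta_1$, and Theorem 1 is proved. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

**The threshold used in [1].** The authors use $\eta_t=\frac1t\sum_{i\le t}ES_i-\varepsilon$. This choice also works in Step 1 when $0<\varepsilon<\mu-\theta$. Chebyshev's inequality still gives $\alpha_t\to0$. For large $t$ we have $\eta_t>\theta$, and hence $\beta_t\le e^{-t\theta}$.

**Several sensors.** Suppose independent sensors have rates $R_1,\dots,R_m$ and the receiver adds all their scores. The optimal exponent is $\sum_j\breve\theta_1^{(j)}(R_j)$, as stated in [1]. For achievability, run Step 1 at sensor $j$ with any $\theta^{(j)}<\breve\theta_1^{(j)}(R_j)$, and use the threshold $\sum_j\theta^{(j)}$. For the converse, let $G$ in Step 2 be the sum over all sensors and times.

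**A strong converse.** The converse in [1] assumes $\alpha_t\to0$. In fact the exponent cannot be improved by tolerating any fixed type-I error below 1. This remains true for arbitrary decision rules and for quantizers that depend on the horizon.

**Theorem 2.** *Let $P\ll Q$ and $R\ge0$. For each $t$, take any $R$-feasible list of length $t$ and any event $A_t$ determined by its scores. If $\liminf_tP(A_t)>0$, then*
$$\limsup_{t\to\infty}\frac1t\log\frac1{Q(A_t)}\le\breve\theta_1(R).$$

Related strong converses in decentralized detection are commonly proved under a second-moment condition on $L$; see [3] and [5, Assumption 2 and Theorem 1]. We follow the same concentration approach, with a standard truncation in place of that condition. By contrast, Salehkalaibar and Wigger [6] showed that the strong converse fails for testing against independence with block codes under an expected-length constraint.

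*Proof.* Keep the notation of Step 2, with $A=A_t$, and put $G_i=g_i(L_i)$. Applying $x\le e^x$ on $A$ alone gives
$$E\big[\mathbf 1_A(\log(1/\beta)-G)\big]\le E[\mathbf 1_Ae^{-G}]/\beta\le1 .$$
By (2) and Section 3, $EG\le t\breve\theta_1(R)$. Therefore
$$\frac1t\log\frac1\beta\le\breve\theta_1(R)+\frac{1+E|G-EG|}{t\,P(A)} .$$
It suffices to show that either $E|G-EG|=o(t)$ or $\breve\theta_1(R)=\infty$. Write $x^+=\max(x,0)$.

*Case 1: $R=0$.* Every score is $P$-almost surely constant, so $G=EG$.

*Case 2: $EL^+<\infty$.* Since $Ee^{-L}\le1$, the variable $L$ is integrable. Step 2 showed that $E[e^{-L_i}\mid S_i]\le e^{-G_i}$, so $G_i\le E[L_i\mid S_i]$ by Jensen's inequality. For $M>0$, a second use of Jensen's inequality gives
$$E(G_i-M)^+\le E(L-M)^+ .$$
For the lower tail,
$$E(-M-G_i)^+\le Ee^{-M-G_i}\le e^{-M}.$$
Clip each $G_i$ to $[-M,M]$. The clipped variables are independent, and each has variance at most $M^2$. Hence
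$$E|G-EG|\le M\sqrt t+2t\big(E(L-M)^++e^{-M}\big).$$
With $M=t^{1/4}$, the right side is $o(t)$.

*Case 3: $R>0$ and $EL^+=\infty$.* Consider the quantizers $u_n(l)=\min(n,\lfloor l^+\rfloor)$. Their means $m_n=Eu_n(L)$ tend to infinity. Since $e^{u_n(L)-L}\le1+e^{-L}$, we have $J(u_n)\ge m_n-\log2$.

Among laws on $\{0,1,2,\dots\}$ with mean $m$, the geometric law has the largest entropy, namely $\log(1+m)+m\log(1+1/m)$ [2, Ch. 12]. Thus $h(u_n)\le r_n:=1+\log(1+m_n)$. For large $n$ we have $r_n>R$. Since $\breve\theta_1$ is concave and nonnegative,
$$\breve\theta_1(R)\ge\frac R{r_n}\,\breve\theta_1(r_n)\ge R\,\frac{m_n-\log2}{1+\log(1+m_n)}\longrightarrow\infty .$$
So $\breve\theta_1(R)=\infty$. ∎
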